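\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\ML}{\mathcal{ML}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\artanh}{artanh}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}

\begin{document}

\title{Exact limits of the bending map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

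\noindent{\bf R\'esum\'e}\\
Lorsque des pointes de rang un apparaissent \`a la limite, les laminations de plissage ne convergent en g\'en\'eral qu'apr\`es troncature des poids \`a $\pi$. Nous calculons ce que cette troncature efface~: la masse port\'ee par la courbe pinc\'ee \'equivaut \`a une fonction universelle explicite de l'argument de sa longueur complexe. Nous en d\'eduisons, pour toute suite alg\'ebriquement convergente de m\'etriques g\'eom\'etriquement finies, un crit\`ere de convergence des laminations de plissage et la valeur de leur limite.\medskip

\noindent{\bf Abstract}\\
When rank one cusps appear in the limit, bending laminations converge in general only after their weights have been truncated at $\pi$. We compute what the truncation discards: the mass on the pinched curve is asymptotic to an explicit universal function of the argument of its complex length. For every algebraically convergent sequence of geometrically finite metrics, we then give a necessary and sufficient condition for the bending laminations to converge, and we identify their limit.

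\section*{Introduction}

Let $M$ be a compact oriented $3$-manifold whose interior carries a complete hyperbolic metric. We write $S$ for the union of the components of $\partial M$ of genus at least $2$, and assume that $S\neq\emptyset$. Let $\G(M)$ be the space of isotopy classes of geometrically finite metrics on $\inte M$, with the marked strong topology, and let $\GF(M)\subset\G(M)$ consist of the non-Fuchsian ones. The boundary of the convex core of $\sigma\in\G(M)$ is bent along a measured geodesic lamination. The rank one cusps of $\sigma$ correspond to a multi-curve $P(\sigma)\subset S$. Adding this multi-curve with weight $\pi$ gives the \emph{bending lamination} $b(\sigma)\in\ML(S)$.

As long as no new cusp appears, $b$ is continuous; see Keen--Series \cite{KS} and Bonahon \cite{Bo}. Lecuire \cite{Le2} observed that this fails when new cusps appear, and proved the following substitute. If $\sigma_n\to\sigma$ in $\GF(M)$, then $b(\sigma_n)$ converges to $b(\sigma)$ away from $P(\sigma)$, and
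\begin{equation}\label{old}
\liminf\int_k db(\sigma_n)\geq\pi
\end{equation}
for every arc $k$ crossing $P(\sigma)$. To phrase this as a continuity statement, one passes to the quotient by the relation $\CR$ which identifies two laminations if they agree after all weights above $\pi$ have been lowered to $\pi$. The convergence just described is convergence in the \emph{tubular topology} of $\ML(S)/\CR$. The erratum to \cite{Le2} shows that the quotient topology would not do.

The image $\CP(M)=b(\GF(M))$ was determined by Bonahon--Otal \cite{BO} and Lecuire \cite{Le1}. The map $b_\CR:\GF(M)\to\CP(M)/\CR$ is proper \cite{Le3}, and Dular \cite{Du}, extending his work with Schlenker \cite{DS}, has recently proved that it is a homeomorphism for the tubular topology. These results do not tell whether $b(\sigma_n)$ itself converges, or is even bounded, nor how much mass accumulates on a component $c$ of $P(\sigma)$. As far as we know, this mass had been computed only when $i(c,b(\sigma_n))=0$, in which case it is $\pi$ \cite[Lemma 19]{BO}.

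We replace the inequality \eqref{old} by an asymptotic equality. If $c$ has complex length $\ell+i\theta$ for $\sigma$, with $\ell>0$ and $|\theta|\leq\pi$, its \emph{slope} is $\tau_\sigma(c)=|\theta|/\ell$. If $c$ is parabolic we set $\theta=\tau_\sigma(c)=0$. For $\tau>0$, let $a=a(\tau)$ be the positive solution of
\[
\tau a+\arctan\frac{\tanh a}{\tau}=\pi,\qquad\text{and set}\qquad W(\tau)=2\tau a\coth a .
\]
We put $a(0)=\infty$ and $W(0)=\pi$. Then $W$ is an increasing homeomorphism from $[0,\infty)$ to $[\pi,\infty)$, and $W(\tau)\sim2\tau$ at infinity.

\begin{theorem}\label{one}
Let $(\sigma_n)$ converge to $\sigma$ in $\G(M)$. Set $\lambda_n=b(\sigma_n)$ and $\lambda=b(\sigma)$.
\begin{enumerate}
\item[1)] For every generic arc $k\subset S-P(\sigma)$, we have $\int_kd\lambda_n\to\int_kd\lambda$.
\item[2)] Let $c$ be a component of $P(\sigma)$, with rotation angle $\theta_n$ and slope $\tau_n$ for $\sigma_n$. If a generic arc $k$ crosses $c$ once and meets $|\lambda|$ nowhere else, then
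\[
\int_kd\lambda_n=(1+o(1))\,W(\tau_n),\qquad i(c,\lambda_n)=(1+o(1))\,|\theta_n|\coth a(\tau_n).
\]
\end{enumerate}
\end{theorem}

The slopes are not assumed to be bounded, the metrics may be Fuchsian and $S$ may be compressible. Since $W\geq\pi$, Theorem \ref{one} contains the continuity theorem of \cite{Le2}, which our proof does not use.

Our second result removes the assumptions that the convergence is strong and that the limit is geometrically finite.

\begin{theorem}\label{two}
Let $(\sigma_n)$ be an algebraically convergent sequence in $\G(M)$. The laminations $b(\sigma_n)$ converge in $\ML(S)$ if and only if $(\sigma_n)$ converges in $\G(M)$ to a metric $\sigma$ and, for each component $c$ of $P(\sigma)$, the slopes $\tau_{\sigma_n}(c)$ have a finite limit $t(c)$. In that case
\begin{equation}\label{limit}
\lim b(\sigma_n)=b(\sigma)+\sum_{c\subset P(\sigma)}\bigl(W(t(c))-\pi\bigr)\,c .
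\end{equation}
\end{theorem}

Following McMullen \cite{Mc2}, we say that the convergence is \emph{radial} when the slopes of the new parabolics are bounded. Thus an algebraically convergent sequence with bounded bending converges strongly and radially, to a geometrically finite limit. Unlike the properness theorem of \cite{Le3}, Theorem \ref{two} makes no assumption on the limit lamination.

The slopes are exactly the data forgotten by $\CR$. Let $\widehat{\GF}(M)$ be the space of pairs $(\sigma,t)$, where $\sigma\in\GF(M)$ and $t$ assigns a number $t(c)\geq0$ to each component of $P(\sigma)$. We topologise it so that $t(c)$ extends the slope of $c$ continuously (see section \ref{last}). Let $\widehat b(\sigma,t)$ be the right-hand side of \eqref{limit}, and let $\widehat\CP(M)\subset\ML(S)$ be the set of laminations that are $\CR$-related to an element of $\CP(M)$. Combining Theorem \ref{one} with Dular's theorem, we get:

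\begin{theorem}\label{three}
The map $\widehat b:\widehat{\GF}(M)\to\widehat\CP(M)$ is a homeomorphism for the ordinary weak$^*$ topology of $\ML(S)$.
\end{theorem}

We also find the sequences along which the original statement of \cite{Le2} holds, and a consequence for limit sets.

\begin{corollary}\label{four}
1) Let $\sigma_n\to\sigma$ in $\G(M)$. The class of $b(\sigma_n)$ tends to that of $b(\sigma)$ in the quotient topology of $\ML(S)/\CR$ if and only if the convergence is radial.

2) Along an algebraically convergent sequence in $\G(M)$ with bounded bending laminations, the Hausdorff dimension of the limit set converges to that of the algebraic limit.
\end{corollary}

The function $W$ arises because, seen from the axis of $c$, the limit set of $\sigma_n$ is close to a logarithmic spiral. The convex hull of an exact spiral was studied, for another purpose, by Epstein and Markovic \cite{EMk}. Our spirals are approximate, and they degenerate when $\tau_n$ tends to $0$ or $\infty$. We handle them with an identity which compares the bending with the rotation of the support planes about the axis of $c$.

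Section 1 fixes the notation. Section 2 contains three lemmas on laminations. In section 3 we measure bending on the sphere at infinity and make the main computation. Theorems \ref{one} and \ref{two} are proved in sections 4 and 5, and the remaining statements in section 6.

\section{Definitions}

Let $T$ be the union of the tori of $\partial M$. A tilde denotes a preimage in the universal cover $\tilde M$. A metric $\sigma\in\G(M)$ with $P=P(\sigma)$ has a holonomy $\rho:\pi_1(M)\to PSL_2(\C)$, with limit set $\Lambda$ and domain of discontinuity $\Omega$. It also has a \emph{developing map}, an orientation preserving $\rho$-equivariant diffeomorphism
\[
f:\tilde M-(\tilde P\cup\tilde T)\longrightarrow\Hp^3\cup\Omega ,
\]
which we are free to change by an isotopy. When $\sigma$ is Fuchsian, that is, when its convex core is a surface, we regard the boundary of the core as two-sided and folded with angle $\pi$ along the geodesic boundary of this surface.

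As in \cite{Le2}, $\sigma_n\to\sigma$ in $\G(M)$ if the $\sigma_n$ have representatives which, on each compact subset of $\inte M$, are bilipschitz to $\sigma$ with constants tending to $1$. The developing maps can then be chosen to converge on compact subsets of $\inte\tilde M$. The holonomies converge \emph{algebraically}, i.e.\ pointwise, and also \emph{strongly}, i.e.\ $\rho_n(\pi_1(M))$ tends to $\rho(\pi_1(M))$ as a closed subset of $PSL_2(\C)$. When $\rho_n(c)$ tends to a parabolic element, the convergence is called \emph{horocyclic} if the complex lengths $L_n=\ell_n+i\theta_n$ of the loxodromic terms satisfy $\ell_n/|L_n|^2\to\infty$.

We use Waldhausen's theorem \cite[Theorem 7.1]{Wa} in the following form. A diffeomorphism of $M$ which is homotopic to the identity as a map of the pair $(M,\partial M)$ is isotopic to the identity, and so is a diffeomorphism of $\inte M$ which is properly homotopic to the identity. Since the ends of $\inte M$ are products, this applies, for large $n$, to diffeomorphisms of $\inte M$ converging to the identity on compact sets.

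It is convenient to write the definition of $a(\tau)$ as a system in $a>0$ and $\beta\in(0,\frac\pi2)$:
\begin{equation}\label{system}
\tau a+\beta=\pi,\qquad \tanh a=\tau\tan\beta .
\end{equation}
Eliminating $\tau$ gives $a\tanh a=(\pi-\beta)\tan\beta$, and the right-hand side increases from $0$ to $\infty$ with $\beta$. So, as $a$ increases from $0$ to $\infty$, $\beta$ increases from $0$ to $\frac\pi2$, $\tau=(\pi-\beta)/a$ decreases from $\infty$ to $0$, and
\[
W=2(\pi-\beta)\coth a
\]
decreases from $\infty$ to $\pi$. This shows that $a(\tau)$ and $\beta(\tau)$ are well defined, that $a(\tau)\sim\pi/\tau$ at infinity, and that $W$ has the properties stated in the introduction.

\section{Geodesic laminations and dual trees}

Fix a hyperbolic metric on $S$. A geodesic arc is \emph{generic} if its endpoints lie on no simple complete geodesic; almost every geodesic arc is generic \cite{BS}. The weak$^*$ topology is defined by the functions $\lambda\mapsto\int_kd\lambda$ for $k$ generic. We write $|\lambda|$ for the support of $\lambda$.

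On each component of $S$, a measured lamination $\lambda$ has a dual $\R$-tree, on which the fundamental group of the component acts (see \cite{Ot}). The translation length of an element $g$ is $i(g,\lambda)$. It equals $\max\{0,\,d(x,g^2x)-d(x,gx)\}$ for any point $x$. The group fixing a non-degenerate segment is trivial or is generated by a closed leaf.

In the next two lemmas, $P$ is a geodesic multi-curve, $\mu\in\ML(S)$ has support disjoint from $P$, and $(\lambda_n)$ is a sequence in $\ML(S)$, possibly unbounded.

\begin{lemma}\label{arcs}
If $i(\gamma,\lambda_n)\to i(\gamma,\mu)$ for every closed curve $\gamma\subset S-P$, then $\int_kd\lambda_n\to\int_kd\mu$ for every generic arc $k\subset S-P$.
\end{lemma}

\begin{proof}
We view laminations as measures invariant under the geodesic flow. Let $V$ be a thin open collar of $P$. Each component of $|\lambda_n|\cap V$ either lies in $P$ or crosses $V$ from side to side. A crossing arc spends a bounded time in a given compact subset of $V-P$, so the mass of $\lambda_n$ over that subset is $O(i(P,\lambda_n))$ and tends to $0$.

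Choose finitely many closed geodesics which fill each component of $S-P$, and add $P$ to them. Every geodesic not contained in $P$ crosses one of these curves. By compactness, the mass of $\lambda_n$ over $S-V$ is bounded. Hence every subsequence has a subsequence converging over $S-P$, and the limit $\mu'$ is a measured lamination supported in $S-V$. As $\mu'$ and $\mu$ have the same intersection number with every closed geodesic of $S-P$, they are equal.
\end{proof}

Let $F$ be a component of $S-P$ and let $g\in\pi_1(F)$ represent a boundary curve. Let $\CT_n$ and $\CT$ be the trees dual to $\lambda_n$ and $\mu$ on the component of $S$ containing $F$. As $P$ is disjoint from $|\mu|$, $g$ has exactly one fixed point $p$ in $\CT$. The next lemma will let us compare base points chosen in two different ways.

\begin{lemma}\label{base}
Let $x_n,y_n\in\CT_n$. If $d(x_n,ux_n)$ and $d(y_n,uy_n)$ both tend to $d(p,up)$ for every $u\in\pi_1(F)$, then $d(x_n,y_n)\to0$.
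\end{lemma}

\begin{proof}
Suppose that, along a subsequence, the length of $I_n=[x_n,y_n]$ is bounded away from $0$. Displacement functions are convex, so an element of $\pi_1(F)$ fixing $p$ moves all the points of $I_n$ by $o(1)$. Choose $u\in\pi_1(F)$ which does not commute with $g$.

If $up=p$, we use the commutator argument of \cite{Pa}. Away from the endpoints of $I_n$, both $g$ and $u$ act on $I_n$ as translations of length $o(1)$. So $[g,u]$ and $[g,u^2]$ fix the middle third of $I_n$ for large $n$. This is impossible, because they do not commute in the free group $\langle g,u\rangle$.

If $\delta=d(p,up)>0$, then $d(up,gup)=2\delta$, so $d(ux_n,gux_n)\to2\delta$. Since $g$ moves the points of $I_n$ by $o(1)$, we get $d(ux_n,I_n)\geq\delta-o(1)$. But $d(ux_n,x_n)\to\delta$, so the projection of $ux_n$ to $I_n$ is within $o(1)$ of $x_n$. Likewise the projection of $uy_n$ is within $o(1)$ of $y_n$. Therefore $d(ux_n,uy_n)\geq d(x_n,y_n)+2\delta-o(1)$, which is absurd.
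\end{proof}

The last lemma is standard.

\begin{lemma}\label{pants}
For every $\lambda\in\ML(S)$ there is a pants decomposition $Q$ of $S$ with $i(Q,\lambda)<1$.
\end{lemma}

\begin{proof}
Put in $Q$ the closed leaves and the boundaries of the supporting surfaces of the other minimal components, and complete arbitrarily outside these surfaces. In such a surface, the first returns to a transverse arc of measure $\eta$ give a train track carrying the component. It has a bounded number of branches, each of weight at most $\eta$. There are finitely many such tracks up to homeomorphism, so some pants decomposition of the surface meets the track a number of times which is bounded independently of $\eta$. It remains to take $\eta$ small.
\end{proof}

\section{Convex pleated surfaces seen from infinity}

Let $\Lambda$ be an infinite closed subset of the sphere $\mathbb S^2$ and let $\Omega$ be its complement. For $z\in\mathbb S^2$, set $z^*=(1,z)\in\R^{1,3}$. An open round disc has the form $\{z:\langle\nu,z^*\rangle>0\}$ for a unique unit spacelike vector $\nu$, and the density of its Poincar\'e metric is $1/\langle\nu,z^*\rangle$. For $z\in\Omega$, exactly one disc contained in $\Omega$ maximises $\langle\nu,z^*\rangle$. We denote it by $D(z)$ and its vector by $\nu(z)$. We need the following classical facts (see \cite{EM,KP,BC} and \cite[\S4]{Dum}).
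\begin{itemize}
\item[-] If $r$ is the nearest point retraction to the convex hull of $\Lambda$, then $\partial D(z)$ bounds a support plane at $r(z)$, and $r(z)+\nu(z)=-z^*/\langle r(z),z^*\rangle$.
\item[-] The points sharing a disc $D$ form a \emph{stratum}, which is the hyperbolic convex hull in $D$ of $\partial D\cap\Lambda$. The one-dimensional strata and the sides of the others are called \emph{leaves}.
\item[-] The \emph{Thurston metric}, with density $1/\langle\nu(z),z^*\rangle$, is complete, of class $C^{1,1}$ and locally CAT(0). The leaves are geodesics and $r$ is $1$-Lipschitz.
\end{itemize}
It follows that $\nu$ is locally Lipschitz. If $\Lambda_n\to\Lambda$ in the Hausdorff topology, then $\nu_n\to\nu$ on compact subsets of $\Omega$, by uniqueness of the maximising disc. So the Thurston metrics converge, and the $\nu_n$ are uniformly Lipschitz on compact subsets of $\Omega$.

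The angle between two nearby intersecting planes is asymptotic to the Minkowski norm $\|\cdot\|$ of the difference of their vectors. Hence, along a Lipschitz path $\alpha$ in $\Omega$, the sums of angles which define the bending measure converge to $\int\|(\nu\circ\alpha)'\|$. In this way the bending lamination is seen in $\Omega$ as a transverse measure on the leaves, each atom being spread over a crescent.

In this section, geodesics in $\Omega$ are those of the Thurston metric. In the universal cover $\hat\Omega$ of a component of $\Omega$, a geodesic either lies in a leaf or meets each leaf at most once, transversely. Let $d(x,y)$ be the measure of the geodesic from $x$ to $y$ in $\hat\Omega$. The metric quotient of $(\hat\Omega,d)$ is the tree dual to the bending lamination. For a path $\alpha$ in $\Omega$, we write $B[\alpha]$ for the distance $d$ between the endpoints of a lift.

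\begin{lemma}\label{direction}
Let $\gamma$ be a geodesic and suppose that $(\nu\circ\gamma)'(t)$ exists and is not zero. Then $\gamma$ crosses a leaf at time $t$, and $(\nu\circ\gamma)'(t)=m\,e$ with $m>0$. Here $e$ is the vector of the disc that $\gamma$ enters and whose boundary contains the leaf.
\end{lemma}

\begin{proof}
For $z\in\partial D(\gamma(t))\cap\Lambda$, the function $\langle\nu\circ\gamma,z^*\rangle$ is non-positive and vanishes at $t$. So the derivative is orthogonal to all these $z^*$, and also to $\nu(\gamma(t))$. Since it is not zero, there are only two such points $z$, and the derivative is a multiple $me$ of the vector of the circle through them orthogonal to $\partial D(\gamma(t))$. This circle contains the leaf. The crossing is transverse, for otherwise $\gamma$ would lie in the leaf and $\nu\circ\gamma$ would be constant. Finally the maximising property gives $\langle\nu(z_1)-\nu(z_2),z_1^*-z_2^*\rangle\geq0$ for all $z_1,z_2\in\Omega$. Thus $m\langle e,(\gamma^*)'(t)\rangle\geq0$, and $m>0$.
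\end{proof}

The next lemma is a version, for arbitrary closed sets, of the continuity results for convex pleated surfaces in \cite{KS} and \cite{Le2}.

\begin{lemma}\label{local}
If $\Lambda_n\to\Lambda$ and the paths $\alpha_n$ converge uniformly to a path $\alpha$ in $\Omega$, then $B_n[\alpha_n]\to B[\alpha]$.
\end{lemma}

\begin{proof}
After small homotopies we may assume that the $\alpha_n$ have bounded lengths. Let $\gamma_n$ be the geodesic homotopic to $\alpha_n$ with fixed endpoints. The limit metric is complete, so the geodesic homotopies from $\alpha_n$ to $\gamma_n$ stay in a compact subset of $\Omega$. Therefore $\gamma_n$ converges to the geodesic $\gamma_\infty$ homotopic to $\alpha$. For $n\leq\infty$, write $(\nu_n\circ\gamma_n)'=m_ne_n$ as in Lemma \ref{direction}.

The maps $e_n$ are bounded and uniformly equicontinuous on their domains. Indeed, consider a sequence of pairs of leaves, each pair being crossed by some $\gamma_n$, at two times whose difference tends to $0$. After extraction, they converge to two hyperbolic geodesics of the same disc, through the same point. These coincide, since distinct leaves are disjoint. The co-orientations also agree in the limit, because between the two crossings $\gamma_n$ stays between the two leaves.

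So, given $\eps>0$, on each interval $[t,t']$ of a fine enough partition we have
\[
\|\nu_n(\gamma_n(t'))-\nu_n(\gamma_n(t))\|=(1+O(\eps))\int_t^{t'}m_n ,
\]
uniformly in $n\leq\infty$. We sum over the partition, let $n\to\infty$, and then let $\eps\to0$.
\end{proof}

We now fix a complex coordinate $w$ and look at discs whose closures avoid $0$ and $\infty$. Such a disc has a centre $w_0$ and a radius $s|w_0|$, with $0<s<1$. The following identity is our main tool.

\begin{lemma}\label{rate}
In the situation of Lemma \ref{direction}, assume that $D(\gamma(t))$ is such a disc. Orient the leaf so that $\gamma$ crosses it from right to left, and let $w_2$ and $w_1$ be its initial and final points. Then
\[
\frac{d}{dt}\arg w_0=m\,J,\qquad\text{where}\quad J=s^2\,\re\frac{w_1+w_2}{w_1-w_2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{direction}, to first order the circle moves in the pencil through $w_1$ and $w_2$, towards the left, and turns at these two points with angular speed $m$. Parametrise the pencil by $w_0=\frac12(w_1+w_2)+i\eta(w_1-w_2)$. The angle between the circle and the chord is $\frac\pi2+\arctan2\eta$, and $s^2|w_0|^2=(\frac14+\eta^2)|w_1-w_2|^2$. Hence
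\[
m=\frac{\eta'\,|w_1-w_2|^2}{2s^2|w_0|^2},\qquad
(\arg w_0)'=\frac{\eta'\re\bigl((w_1-w_2)\overline{w_0}\bigr)}{|w_0|^2}=\frac{\eta'\,(|w_1|^2-|w_2|^2)}{2|w_0|^2}.
\]
The ratio of these two numbers is $J$.
\end{proof}

In the coordinate $\xi=\log w$, the disc becomes $\xi_0+K_s$, where $e^{\xi_0}=w_0\sqrt{1-s^2}$ and
\[
K_s=\bigl\{x+iy:\ |y|<\tfrac\pi2,\ \sqrt{1-s^2}\,\cosh x<\cos y\bigr\}.
\]
The set $K_s$ is symmetric about $0$ and lies in $\{|x|<\artanh s,\ |y|<\arcsin s\}$. As $s\to0$, $K_s/s$ tends to the unit disc. Differentiating the equation of $\partial K_s$, we find that at $x+iy\in\partial K_s$ the outward unit normal is
\begin{equation}\label{normal}
s^{-1}(\tanh x\cos y+i\sin y)
\end{equation}
and the curvature is $s^{-1}\cos y$. So $K_s$ is strictly convex and, by Blaschke's rolling theorem, it is a union of Euclidean discs of radius $s$ whose centres form a convex set.

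We come to the main computation. Let $L_n=\ell_n+i\theta_n$ tend to $0$, with $\ell_n>0$, and fix $R>2$. We set
\begin{equation}\label{setup}
\begin{gathered}
\omega_n=\frac{2\pi i}{L_n},\qquad H_n=\im\omega_n=\frac{2\pi\ell_n}{|L_n|^2},\qquad E_n(\zeta)=\frac{e^{L_n\zeta}-1}{L_n},\\
U_n=\{\zeta\in\C:R\leq\im\zeta\leq H_n-R\}.
\end{gathered}
\end{equation}
The map $E_n$ has period $\omega_n$, is injective on $U_n$, and tends to the identity on compact sets. Let $g_n$ be the affine map defined by $g_n(E_n(\zeta))=E_n(\zeta+1)$. It has complex length $L_n$ and tends to $z\mapsto z+1$.

\begin{prop}\label{spiral}
Assume that $\theta_n\neq0$ and $H_n\to\infty$, and set $\tau_n=|\theta_n|/\ell_n$. Let $\Lambda_n$ be closed $g_n$-invariant sets disjoint from $E_n(U_n)$. Assume that they converge to a set $\Lambda$ with $\emptyset\neq\Lambda\cap\C\subset\{|\im z|\leq R-2\}$. Let $\kappa_n$ be the image under $E_n$ of the segment $[iR,\omega_n-iR]$. Then
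\[
B_n[\kappa_n]\sim W(\tau_n).
\]
Moreover, the lift of $g_n$ preserving a lift of $E_n(U_n)$ acts on the dual tree with translation length asymptotic to $|\theta_n|\coth a(\tau_n)$.
\end{prop}

\begin{proof}
Complex conjugation allows us to assume that $\theta_n>0$. It is enough to treat subsequences along which $\tau_n$ converges in $[0,\infty]$. We drop the index $n$ and use the coordinates $w=1+Lz$ and $\xi=\log w=L\zeta$, in which $g$ is $w\mapsto e^Lw$. Set
\[
\varphi=\arg L=\arctan\tau,\qquad q(\xi)=\im(e^{-i\varphi}\xi),\qquad h=q(2\pi i)=2\pi\cos\varphi .
\]
Then $|L|/h=1/H\to0$, and $U$ is the strip $R|L|\leq q\leq h-R|L|$.

The set $\Lambda_n$ contains an orbit $\{e^{jL}w\}_{j\in\Z}$, which enters every sector of angle greater than $\theta$ arbitrarily close to $0$ and to $\infty$. So no disc of $\Omega_n$ has $0$ or $\infty$ in its closure. Regard $U$ as a subset of the universal cover $\hat\Omega$ of the component containing $E(U)$, and let $\hat g$ be the lift of $g$ preserving $U$. The coordinate $\xi$ extends from $U$ to $\hat\Omega$. Thus every point of $\hat\Omega$ has a disc $\xi_0+K_s$, which depends continuously on the point.

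Call a leaf of $\hat\Omega$ a \emph{crossing leaf} if it separates the two ends of $U$. No disc of $\Omega_n$ is $g$-invariant, so $\hat g$ has no fixed point in the dual tree and has an axis. A leaf strictly between two points of this axis separates $\hat g^{-j}x$ from $\hat g^jx$ for $x\in U$ and all large $j$. Hence crossing leaves exist.

The disc $\xi_0+K_s$ of a crossing leaf is convex, so its intersection with $U$ is connected. The leaf therefore meets the line $q=h/2$ in the same points in $\hat\Omega$ and in the $\xi$-plane, and their algebraic intersection number is $\pm1$. It follows that the leaf has one endpoint $\xi_1$ below $U$ and one endpoint $\xi_2$ above $U$. If we orient it from $\xi_2$ to $\xi_1$, the attracting end of $U$ is on its left. The number $J$ of Lemma \ref{rate} is then $J=s^2\re\coth v$, where $v=\frac12(\xi_1-\xi_2)$.

\begin{claim}\label{shape}
Uniformly over all crossing leaves, we have $J\sim\tanh a(\tau)$ and $\arcsin(s\cos\varphi)=\beta(\tau)+o(1)$.
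\end{claim}

\begin{proof}
Choose an arbitrary crossing leaf for each $n$. The diameter of $K_s$ is at least $h-2R|L|$, so $s/|L|\to\infty$. The set $\log\Lambda_n$ contains rows of points $\xi_*+2\pi ij+L\Z$, $j\in\Z$, with $|q(\xi_*)|\leq R|L|$. If a Euclidean disc of radius $s$ misses a row, its centre is at distance at least $s-|L|$ from the line containing the row. Now $\xi_0+K_s$ is a union of such discs with a connected set of centres, and it meets the line $q=h/2$. So it lies within $|L|$ of the strip bounded by the rows $j=0$ and $j=1$. By symmetry of $K_s$, we get
\begin{equation}\label{width}
\begin{gathered}
\sup_{K_s}q=\tfrac h2+O(|L|),\\
q(\xi_1-\xi_0)=-\tfrac h2+O(|L|),\qquad q(\xi_2-\xi_0)=\tfrac h2+O(|L|).
\end{gathered}
\end{equation}

- First case: $\tau$ has a limit in $(0,\infty)$. The minimum of $q$ on $\overline{K_s}$ is attained at a single point $a-i\beta$, where the normal is $\sin\varphi-i\cos\varphi$. By \eqref{normal}, this point satisfies $\sin\beta=s\cos\varphi$ and $\tanh a=\tau\tan\beta$. The minimum equals $-h/2$ exactly when $\tau a+\beta=\pi$, and we recognise the system \eqref{system}. Since $\sup_{K_s}q$ increases strictly from $0$ to $\infty$ with $s$, \eqref{width} shows that $s$ converges and that $v\to a-i\beta$, where $(a,\beta)$ solves \eqref{system} for the limiting slope. The equation of $\partial K_s$ gives $\lim s^2=(\sinh^2a+\sin^2\beta)/\cosh^2a$. Hence
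\[
J\longrightarrow\frac{\sinh^2a+\sin^2\beta}{\cosh^2a}\cdot\frac{\sinh a\cosh a}{\sinh^2a+\sin^2\beta}=\tanh a .
\]

- Second case: $\tau\to0$. By \eqref{width}, $\cos\varphi\im v-\sin\varphi\re v\to-\pi$. As $|\im v|<\frac\pi2$ and $\varphi\to0$, we have $\re v\to+\infty$, and so $s\to1$. Thus $J\to1$ and $\arcsin(s\cos\varphi)\to\frac\pi2$. These are also the limits of $\tanh a(\tau)$ and $\beta(\tau)$.

- Third case: $\tau\to\infty$. Here $h\to0$, so $s\to0$ and $K_s/s$ tends to the unit disc. Since $\varphi\to\frac\pi2$, \eqref{width} gives $s\sim h/2$ and $v/s\to1$. Thus $J\sim s\sim\pi/\tau\sim\tanh a(\tau)$, and both $\arcsin(s\cos\varphi)$ and $\beta(\tau)$ tend to $0$.
\end{proof}

Let $x,x'\in\hat\Omega$ lie on crossing leaves. A leaf separating these two leaves is again a crossing leaf, and the geodesic from $x$ to $x'$ crosses all such leaves towards the same end of $U$. Integrating Lemma \ref{rate} along this geodesic, we get
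\begin{equation}\label{integrated}
d(x,x')=(1+o(1))\,\coth a(\tau)\,\bigl|\im\xi_0(x')-\im\xi_0(x)\bigr|,
\end{equation}
uniformly in $x$ and $x'$. For $x'=\hat g^jx$ the last factor is $j\theta$. Dividing by $j$ and letting $j\to\infty$ gives the translation length.

Every crossing leaf meets both boundary lines of $U$. Applying powers of $\hat g$, we find points $x^+\in[iR,iR+1]$ and $x^-\in[\omega-iR,\omega-iR+1]$ on crossing leaves, in the coordinate $\zeta$. Let $y^+$ and $y^-$ be the maximum and the minimum of $\im z$ on $\Lambda\cap\C$. Since $\Lambda$ is invariant under $z\mapsto z+1$, the lines $\im z=\pm R$ lie in the strata of the half-planes $D^+=\{\im z>y^+\}$ and $D^-=\{\im z<y^-\}$. So Lemma \ref{local} gives
\[
B_n[\kappa_n]=d(x^+,x^-)+o(1).
\]

Moreover, in the coordinate $z$, the disc of $x^\pm$ converges to $D^\pm$. As $E_n$ tends to the identity, in the coordinate $\xi$ the disc of $x^+$ has a boundary point $o(1)$ with outward normal $-ie^{i\varphi}+o(1)$. The disc of $x^-$ has a boundary point $2\pi i+o(1)$ with outward normal $ie^{i\varphi}+o(1)$. Taking imaginary parts in \eqref{normal} and using Claim \ref{shape}, we obtain
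\[
\im\xi_0(x^+)=\beta(\tau)+o(1),\qquad\im\xi_0(x^-)=2\pi-\beta(\tau)+o(1).
\]
By \eqref{integrated}, $d(x^+,x^-)\sim2(\pi-\beta(\tau))\coth a(\tau)=W(\tau)$.
\end{proof}

\section{The limits of $b$}

To apply Proposition \ref{spiral}, we have to find the strip $U_n$ in the conformal boundary and to keep track of the markings. The two lemmas below are essentially contained in the work of Marden \cite{Mar}, J{\o}rgensen--Marden \cite{JM} and McMullen \cite{Mc2}. We prove them in the form that we need.

Let $\sigma\in\G(M)$ have holonomy $\rho$ and developing map $f$, and set $P=P(\sigma)$. For a component $c$ of $P$, we use upper half-space coordinates $(z,t)$ in which $\rho(c)$ is $z\mapsto z+1$. For $R$ large, $\Lambda\cap\C\subset\{|\im z|\leq R-2\}$, and the region
\[
\{(z,t):t\geq0,\ (\im z)^2+t^2\geq R^2\}/\langle\rho(c)\rangle
\]
corresponds under $f$ to $V_c-c$, where $V_c\subset M$ is a solid torus neighbourhood of $c$. These regions and the rank two cusp regions can be taken disjoint, and their complement in $M-(P\cup T)$ is relatively compact \cite{Mar}. We denote by $\tilde A_c$ the lift of the annulus $V_c\cap S$ preserved by $c$.

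Now let $\rho_n\to\rho$. When dealing with $c$, we conjugate $\rho_n$ by M\"obius maps tending to the identity, so that $\rho_n(c)$ is either $z\mapsto z+1$ or the map $g_n$ associated with \eqref{setup}.

\begin{lemma}\label{open}
Let $\rho_n\to\rho$ be representations which are parabolic on the components of $T$. Assume that $\rho_n(c)$ converges horocyclically for each $c\subset P$. For large $n$, $\rho_n$ is the holonomy of a metric $\sigma'_n\in\G(M)$ with $P(\sigma_n')\subset P$, whose developing map $f_n$ has the following properties:
\begin{itemize}
\item[-] $f_n\to f$ smoothly on compact subsets of $\tilde M-(\tilde P\cup\tilde T)$;
\item[-] if $\rho_n(c)$ is loxodromic, then $f_n(\tilde A_c)=E_n(U_n)$, and $f_n=E_n\circ f$ on $\partial\tilde A_c$.
\end{itemize}
In particular $\sigma'_n\to\sigma$ and $\Lambda_n\to\Lambda$.
\end{lemma}

\begin{proof}
We first define $f_n$ over the cusp regions. If $\rho_n(c)$ is parabolic, we take $f_n=f$ over $V_c-c$. Over a rank two cusp we normalise in the same way, and compose $f$ with the real linear map in $z$ which takes the limit lattice to the lattice of $\rho_n$.

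If $\rho_n(c)$ is loxodromic, we extend $E_n$ by $E_n(\zeta,t)=(E_n(\zeta),t|e^{L_n\zeta}|)$. This is a covering of the complement of the closed axis of $g_n$ in $\Hp^3\cup\mathbb S^2$, with deck group generated by $\omega_n$, and it tends smoothly to the identity. Let $Y_n$ be the solid torus $(\Hp^3\cup\mathbb S^2-\mathrm{Fix}(g_n))/\langle g_n\rangle$. For $R'\leq H_n/3$, the map $E_n$ embeds $\{(\im\zeta)^2+t^2<R'^2\}/\Z$ in $Y_n$ as a regular neighbourhood of a longitude of $\partial Y_n$. The complement $Y_n(R')$ is a solid torus whose frontier is a longitudinal annulus, as is $V_c$. So there is a diffeomorphism $V_c\to Y_n(R)$ which agrees with $E_n\circ f$ where $R^2\leq(\im z)^2+t^2\leq(H_n/3)^2$. We define $f_n$ over $V_c$ as its lift. As $H_n\to\infty$, these maps converge to $f$ over $V_c-c$.

The rest of $M$ is relatively compact in $M-(P\cup T)$. The usual partition of unity argument \cite[\S I.1.7]{CEG} extends $f_n$ over it to a $\rho_n$-equivariant map which sends the boundary to $\mathbb S^2$ and converges smoothly to $f$. For large $n$, $f_n$ is a local diffeomorphism of manifolds with boundary. The metric that it induces on $\inte M$ is complete, because $M$ is compact and the remaining cusp regions are standard. So $f_n$ restricts to an isometry onto $\Hp^3$. It then induces an injective, open and proper map to $(\Hp^3\cup\Omega_n)/\rho_n(\pi_1(M))$, hence a diffeomorphism. This defines $\sigma'_n$.

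Since $f_n\to f$, every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. Loxodromic fixed points are dense in $\Lambda$ and move continuously. Therefore $\Lambda_n\to\Lambda$.
\end{proof}

\begin{lemma}\label{same}
If $\sigma_n\to\sigma$ in $\G(M)$, the holonomies $\rho_n$ satisfy the hypotheses of Lemma \ref{open}, and $\sigma_n=\sigma'_n$ for large $n$.
\end{lemma}

\begin{proof}
Suppose that $H_n$ is bounded along a subsequence. Since $|\omega_n|\to\infty$, after extraction there are integers $j_n$ such that $|j_n|\to\infty$ and $j_n-\omega_n$ converges. Then $g_n^{j_n}$, which sends $E_n(\zeta)$ to $E_n(\zeta+j_n-\omega_n)$, converges. By strong convergence its limit is $\rho(u)$ for some $u\in\pi_1(M)$. The groups $\rho_n(\pi_1(M))$ are uniformly discrete, so $c^{j_n}=u$ for large $n$, which is absurd. Hence the convergence is horocyclic.

The metrics $\sigma_n$ and $\sigma'_n$ have the same holonomy, and their developing maps both converge to $f$ on $\inte\tilde M$. So they differ by diffeomorphisms of $\inte M$ which tend to the identity on compact sets, and Waldhausen's theorem applies.
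\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Write $\lambda=\mu+\pi P$. By Lemma \ref{same}, we may use for $\sigma_n$ the developing maps $f_n$ of Lemma \ref{open}. Lemma \ref{local} gives
\begin{equation}\label{paths}
B_n[f_n\circ\alpha]\longrightarrow B[f\circ\alpha]\qquad\text{for every path }\alpha\subset\tilde S-\tilde P .
\end{equation}
By the formula for translation lengths in section 2, $i(\gamma,\lambda_n)\to i(\gamma,\mu)$ for every closed curve $\gamma\subset S-P$. Part 1) follows from Lemma \ref{arcs}.

Let $c$ and $k$ be as in part 2). We first consider the indices for which $\theta_n=0$. If $\rho_n(c)$ is parabolic, $c$ is a leaf of $\lambda_n$ of weight $\pi$. If it is loxodromic, then in the coordinate $w=1+\ell_nz$ the set $\Lambda_n$ lies in the sector $|\arg w|\leq R\ell_n$. The rays with $|\arg w-\pi|<\frac\pi2-R\ell_n$ are then leaves contained in $f_n(\tilde A_c)$. So $c$ is a leaf of $\lambda_n$ with weight between $\pi-2R\ell_n$ and $\pi$. In both cases $i(c,\lambda_n)=0$, and no other leaf enters a fixed collar of $c$. By part 1), $\int_kd\lambda_n\to\pi=W(0)$.

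Assume now that $\theta_n\neq0$. Let $\hat S$ be the universal cover of the component of $\tilde S$ containing $\tilde A_c$, and regard $\tilde A_c$ as a strip in $\hat S$ around a lift $\hat c$ of $c$. Let $\hat F^\pm$ be the two complementary regions of the preimage of $P$ adjacent to $\hat c$. Let $\CT_n$ and $\CT$ be the trees dual to $\lambda_n$ and $\mu$, and let $p\in\CT$ be the point fixed by the stabiliser of $\hat c$. We choose base points in $\CT_n$ in two ways.

Lift $k$ to an arc crossing $\hat c$. Its endpoints lie in $\hat F^\pm$. They define points $y_n^\pm\in\CT_n$ with $d(y_n^+,y_n^-)=\int_kd\lambda_n$, and in $\CT$ they both define the point $p$. By part 1), $d(y_n^\pm,uy_n^\pm)\to d(p,up)$ for every $u$ stabilising $\hat F^\pm$.

Next let $x^\pm\in\partial\tilde A_c\cap\hat F^\pm$ be the points which $f$ sends to $\pm iR$. Through $f_n$ and the leaves of $\Omega_n$, they define points $x_n^\pm\in\CT_n$. By Lemma \ref{open}, $d(x_n^+,x_n^-)=B_n[\kappa_n]$. Through $f$ they define the point $p$, since each line $\im z=\pm R$ lies in one stratum. By \eqref{paths}, $d(x_n^\pm,ux_n^\pm)\to d(p,up)$ for every $u$ stabilising $\hat F^\pm$.

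Lemma \ref{base} now gives $d(x_n^\pm,y_n^\pm)\to0$, so $\int_kd\lambda_n=B_n[\kappa_n]+o(1)$. Both formulas of part 2) follow from Proposition \ref{spiral}.
\end{proof}

Every generic arc can be cut into arcs of the two kinds considered in Theorem \ref{one}. So, when $\sigma_n\to\sigma$, the sequence $b(\sigma_n)$ is bounded if and only if the convergence is radial. It converges if and only if the slopes have finite limits, and then its limit is given by \eqref{limit}.

\section{Algebraically convergent sequences}

We begin with a form of the slight bending lemma of \cite{Le1,Le2} which allows parabolic elements.

\begin{lemma}\label{slight}
Let $\sigma\in\G(M)$ and let $c\subset S$ be a simple closed geodesic with $\eps=i(c,b(\sigma))\leq1$. Then $c$ does not cross $P(\sigma)$ and is not trivial in $\pi_1(M)$. If $\ell\geq0$ is its translation length, its length for the Poincar\'e metric of the conformal boundary is at most $\ell+3\eps$.
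\end{lemma}

\begin{proof}
As $\eps<\pi$, $c$ does not cross $P(\sigma)$, and we may assume that $c\not\subset P(\sigma)$. Let $l$ be the length of its geodesic representative on the boundary of the convex core. This curve has total curvature at most $\eps<2\pi$ in $(M,\sigma)$, so it does not lift to a closed curve in $\Hp^3$.

Put a fixed point of $\rho(c)$ at $\infty$, and let $\psi\in[0,\pi]$ be the angle between the lifted curve and the downward vertical. The function $\psi$ is periodic, and $|\int\cos\psi|=\ell$ over a period. Along a geodesic of $\Hp^3$ we would have $\psi'=-\sin\psi$, so $d\psi+\sin\psi\,dt$ is at most the curvature measure. Hence $\int\sin\psi\leq\eps$ over a period, and the oscillation of $\psi$ is at most $\eps$. If $\cos\psi$ changes sign, then $\sin\psi\geq\cos\eps$ everywhere and $l\leq2\eps$. Otherwise $l\leq\int|\cos\psi|+\int\sin\psi\leq\ell+\eps$. Finally, the conformal boundary is obtained by grafting, so the Poincar\'e length of $c$ is at most $l+\eps$ \cite[Theorem 3.1]{Mc1}.
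\end{proof}

The following proposition is the main step towards Theorem \ref{two}. For compactness results under other hypotheses, see \cite{AL,BaO,Le3}.

\begin{prop}\label{compact}
Let $\sigma_n\in\G(M)$. Assume that the holonomies $\rho_n$ converge to a representation $\rho$ and that $\lambda_n=b(\sigma_n)$ converges to some $\lambda\in\ML(S)$. Then a subsequence of $(\sigma_n)$ converges in $\G(M)$.
\end{prop}

\begin{proof}
The representation $\rho$ is discrete and faithful \cite{JM}. We extract subsequences freely. In particular, we assume that $\Lambda_n$ converges to a set $\Lambda_\infty$, which contains the limit set of $\rho$.

Let $Q$ be given by Lemma \ref{pants}, and let $X_n$ be the Poincar\'e metric pulled back to $S-P(\sigma_n)$ by the developing map $f_n$. By Lemma \ref{slight}, for large $n$ we have $P(\sigma_n)\subset Q$, the $X_n$-lengths of the components of $Q$ are bounded, and none of these components is trivial in $\pi_1(M)$. By the loop theorem, each pair of pants of $S-Q$ is then $\pi_1$-injective in $M$. We assume that the lengths converge, and let $P\subset Q$ be the union of the curves whose lengths tend to $0$, cusps included. We change $f_n$ by an isotopy so that the curves of $Q-P(\sigma_n)$ are geodesics and $X_n$ converges on compact subsets of $S-Q$.

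\begin{claim}\label{balls}
Let $y\in\tilde S-\tilde Q$. For large $n$, the Poincar\'e ball of $\Omega_n$ with centre $f_n(y)$ and any fixed radius lies in a fixed compact subset of $\mathbb S^2-\Lambda_\infty$.
\end{claim}

\begin{proof}
Let $\chi_n$ be a holomorphic covering from the unit disc to a component of $\Omega_n$, with $\chi_n(0)=f_n(y)$. These maps omit three points converging to distinct points, so they form a normal family. Let $\chi$ be a limit. If $u\in\pi_1(M)$ stabilises the component of $\tilde S-\tilde Q$ containing $y$, then $\rho_n(u)f_n(y)$ stays at bounded Poincar\'e distance from $f_n(y)$. If $\chi$ were constant, its value would thus be fixed by a discrete free group of rank two, which is impossible. So $\chi$ is not constant, and by Hurwitz's theorem it omits $\Lambda_\infty$.
\end{proof}

\begin{claim}\label{twist}
The Fenchel--Nielsen twist of $X_n$ along each component $c$ of $Q-P$ is bounded.
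\end{claim}

\begin{proof}
Let $\tw_c$ be the Dehn twist about $c$. Choose integers $j_n$ such that the twist parameter becomes bounded after correction by $\tw_c^{j_n}$. If $\alpha$ is a fixed path with endpoints outside $Q$, which meets $Q$ only along $c$, then $\tw_c^{j_n}\alpha$ is homotopic with fixed endpoints to a path of bounded $X_n$-length. We must show that $j_n$ is bounded.

Assume first that $i(c,\lambda)>0$. Take for $\alpha$ a simple loop with $i(c,\alpha)>0$. By Claim \ref{balls}, a representative of $\tw_c^{j_n}\alpha$ develops to a path of bounded spherical length in a compact subset of $\mathbb S^2-\Lambda_\infty$. The maps $\nu_n$ are uniformly Lipschitz there, so $i(\tw_c^{j_n}\alpha,\lambda_n)$ is bounded. We conclude with the inequality
\[
i(\tw_c^{j}\alpha,\lambda_n)\geq|j|\,i(c,\alpha)\,i(c,\lambda_n)-i(\alpha,\lambda_n),
\]
which extends by continuity from curves \cite[Proposition 3.4]{FM} to laminations.

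Assume now that $i(c,\lambda)=0$. Since $c\not\subset P$, Lemma \ref{slight} shows that $\rho(c)$ is loxodromic. Take for $\alpha$ an arc crossing $c$ once, and lift it to an arc from $y$ to $y'$ in $\tilde S$. For a suitable representative of $c$ in $\pi_1(M)$, the lift of $\tw_c^{j_n}\alpha$ starting at $y$ ends at $c^{j_n}y'$. By Claim \ref{balls}, both $f_n(y')$ and $\rho_n(c)^{j_n}f_n(y')$ stay away from $\Lambda_\infty$, hence from the fixed points of $\rho(c)$. So $j_n$ is bounded.
\end{proof}

After a further isotopy, we may therefore assume that $X_n$ converges smoothly on compact subsets of $S-P$ to a complete metric $X$ of finite area. Claim \ref{balls} and its proof still apply. They show that $f_n$ converges on $\tilde S-\tilde P$ to a $\rho$-equivariant holomorphic map $f$ into the domain of discontinuity $\Omega$ of $\rho$, and that $f$ is not constant on any component. Since the $f_n$ are injective, so is $f$.

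\begin{claim}\label{finite}
The representation $\rho$ is geometrically finite, $f$ is onto $\Omega$, and the convergence is horocyclic at every rank one cusp of $\rho$.
\end{claim}

\begin{proof}
Set $\Gamma=\rho(\pi_1(M))$. The map $f$ induces a holomorphic embedding of $(S-P,X)$ in $\Omega/\Gamma$, which has finite type by Ahlfors' theorem. No puncture is sent to an interior point, because no component of $P$ is trivial in $\pi_1(M)$. So the image is a union of components of $\Omega/\Gamma$, with total Euler characteristic $\chi(S)=2\chi(M)$.

The boundary of a relative compact core of $\Hp^3/\Gamma$ also has Euler characteristic $2\chi(M)$. The parabolic locus cuts it into surfaces of negative Euler characteristic, one for each end of the non-cuspidal part. The components of $\Omega/\Gamma$ correspond to those surfaces which face geometrically finite ends. Hence all ends are geometrically finite, and $f$ is onto.

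Each rank one cusp of $\rho$ gives punctures of $\Omega/\Gamma$, so it is generated by a component $c$ of $P$. If $\rho_n(c)$ is loxodromic, the collar of $c$ for $X_n$ embeds in the torus $\C/(L_n\Z+2\pi i\Z)$, with core in a class $L_n+2\pi ij$. By the length--area inequality, its modulus is at most $2\pi\ell_n/|L_n+2\pi ij|^2\leq H_n$. This modulus tends to $\infty$, and so does $H_n$.
\end{proof}

Thus $\rho$ is the holonomy of a metric $\sigma'\in\G(M')$, for a compact manifold $M'$ whose fundamental group is identified with $\pi_1(M)$. Lemma \ref{open} gives metrics $\sigma'_n\to\sigma'$ on $M'$, with holonomies $\rho_n$ and developing maps $f'_n\to f'$. After an isotopy near the cusps, $(f'_n)^{-1}\circ f_n$ descends to a diffeomorphism $\phi_n:M\to M'$ with $\sigma_n=\phi_n^*\sigma'_n$. On compact subsets of $\tilde S-\tilde P$, the lifts of the $\phi_n$ converge to the embedding $(f')^{-1}\circ f$.

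Let $A$ be an open annular neighbourhood of $P$. For $m$ and $n$ large, $\phi_m^{-1}\circ\phi_n$ has a lift which commutes with $\pi_1(M)$ and is close to the identity on $\tilde S-\tilde A$. After a small isotopy it is the identity there. The rest of $\partial\tilde M$ consists of the strips of $\tilde A$ and the planes of $\tilde T$. Each of them is contractible and is preserved by the lift; for a plane, this holds because it is determined by its stabiliser. So the lift is equivariantly homotopic to the identity on $\partial\tilde M$, and the homotopy extends to the contractible space $\tilde M$. By Waldhausen's theorem, $\phi_n$ is isotopic to $\phi_m$. Fixing $m$, we get $\sigma_n=\phi_m^*\sigma'_n\to\phi_m^*\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By the end of section 4, it only remains to show that $(\sigma_n)$ converges in $\G(M)$ when $b(\sigma_n)$ has a limit $\lambda$. By Proposition \ref{compact}, every subsequence has an accumulation point. Such a point has holonomy $\rho$, the algebraic limit. By Theorem \ref{one}, its bending lamination is $\lambda$ with the weights truncated at $\pi$.

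So any two accumulation points have the form $\sigma$ and $\psi^*\sigma$, where $\psi$ is an orientation preserving diffeomorphism which is homotopic to the identity and preserves $b(\sigma)$. The metrics $(\psi^j)^*\sigma$ all have the same holonomy and the same bending lamination. By Proposition \ref{compact} they have a convergent subsequence, which is eventually constant by the last paragraph of the proof of Lemma \ref{same}. Hence some power $\psi^j$, $j\neq0$, is isotopic to an isometry of $\sigma$. This isometry preserves the orientation and is homotopic to the identity, so it is the identity.

The group of isotopy classes of orientation preserving diffeomorphisms homotopic to the identity acts freely on the Teichm\"uller space of $S$ (\cite{Mas}, see also \cite[Chapter 7]{CM}), so it has no torsion. Thus $\psi$ is isotopic to the identity, and the accumulation point is unique.
\end{proof}

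\section{Removing the relation $\CR$}\label{last}

For $(\sigma,t)\in\widehat{\GF}(M)$, we set $\tau_{\sigma,t}(c)=t(c)$ if $c\subset P(\sigma)$, and $\tau_{\sigma,t}(c)=\tau_\sigma(c)$ otherwise. A basic neighbourhood of $(\sigma,t)$ consists of the pairs $(\sigma',t')$ such that $\sigma'$ lies in a given neighbourhood of $\sigma$ and $|\tau_{\sigma',t'}(c)-t(c)|<\eps$ for each $c\subset P(\sigma)$. By Lemmas \ref{open} and \ref{same}, for $\sigma'$ near $\sigma$ the multi-curve $P(\sigma')$ consists of the components of $P(\sigma)$ which remain parabolic. So these sets define a first countable topology.

\begin{proof}[Proof of Theorem \ref{three}]
By \cite[Theorem B]{Du}, $b_\CR:\GF(M)\to\CP(M)/\CR$ is a homeomorphism for the tubular topology. Since $W$ is a bijection from $[0,\infty)$ to $[\pi,\infty)$, the map $\widehat b$ is a bijection onto $\widehat\CP(M)$.

Let $(\sigma_n,t_n)$ be a sequence with $\sigma_n\to\sigma$. By Theorem \ref{one}, $\widehat b(\sigma_n,t_n)$ converges to $b(\sigma)$ away from $P(\sigma)$. A short arc across $c\subset P(\sigma)$ has measure $(1+o(1))W(\tau_{\sigma_n,t_n}(c))$, whether or not $c\subset P(\sigma_n)$. So, for such a sequence, $\widehat b(\sigma_n,t_n)\to\widehat b(\sigma,t)$ if and only if $(\sigma_n,t_n)\to(\sigma,t)$. In particular $\widehat b$ is continuous.

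Conversely, assume that $\widehat b(\sigma_n,t_n)\to\widehat b(\sigma,t)$. Weak$^*$ convergence implies tubular convergence of the classes, so $\sigma_n\to\sigma$ by Dular's theorem. The previous paragraph then gives $(\sigma_n,t_n)\to(\sigma,t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
1) If the convergence is radial, every subsequence of $b(\sigma_n)$ has a subsequence converging in $\ML(S)$ to a lamination $\CR$-related to $b(\sigma)$. So the classes converge in the quotient topology.

Otherwise, by Theorem \ref{one}, there are an arc $k$ and a subsequence along which $\int_kdb(\sigma_n)\to\infty$ and $b(\sigma_n)\neq b(\sigma)$. The class of $b(\sigma_n)$ is closed in $\ML(S)$, and each of its elements gives $k$ a measure at least $\int_kdb(\sigma_n)$. The union of these classes along the subsequence is therefore closed. It is saturated and does not contain $b(\sigma)$. So the classes do not converge to that of $b(\sigma)$.

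2) By Theorem \ref{two}, applied to subsequences, the algebraic limit is geometrically finite and all its new parabolics are approached radially. Under these two hypotheses, the convergence of the Hausdorff dimensions is a theorem of McMullen \cite{Mc2}.
\end{proof}

\end{document}
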